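\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{F{\o}lner enlargements and expanders in \'etale groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{\'Etale groupoids, Fiberwise amenability, Expanders, F{\o}lner tilings}

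\begin{abstract}
Ma and Wu proved that in a minimal \'etale groupoid, either every finite set $M$ can be enlarged to a F{\o}lner set within bounded distance, or the fibers are paradoxical. We extend this dichotomy to all \'etale groupoids with compact unit space and show that the enlargement can be taken to be $LM$, with $L$ from a fixed finite list of compact sets. Our main result is that one rule enlarges all finite sets at once exactly when the fibers are amenable and F{\o}lner sets do not contain large expanders of positive density. We also determine when the fibers have F{\o}lner tilings, and when a minimal groupoid is almost finite or purely infinite modulo nowhere dense sets. Minimal principal examples show that these conditions are distinct.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A discrete group either contains finite sets of arbitrarily small relative boundary or admits a paradoxical decomposition. This alternative of Tarski and F{\o}lner has a well-known counterpart for metric spaces of bounded geometry \cite{BlW,CGH}. In groups, its first half can be strengthened considerably. By a lemma of Petridis \cite{Pet}, every F{\o}lner set has a nonempty subset $L$ such that $LM$ is at least as invariant for every finite set $M$. By a theorem of Downarowicz, Huczek and Zhang \cite{DHZ}, an amenable group can even be partitioned into F{\o}lner sets of bounded size.

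Ma and Wu \cite{MW} brought the alternative to \'etale groupoids through the coarse geometry of the source fibers. A nonempty finite subset $F$ of a groupoid $\CG$ is \emph{$(K,\eps)$-F{\o}lner} if $|KF\setminus F|\le\eps|F|$. The groupoid is \emph{fiberwise amenable} if such sets exist for all compact $K$ and $\eps>0$, and \emph{ubiquitously} so if they occur within uniformly bounded distance of every point. For $\sigma$-compact minimal groupoids with compact unit space, Theorems C and D of \cite{MW} give a dichotomy. In the fiberwise amenable case, for all $K$ and $\eps$ there is a compact $L$ such that every nonempty finite $M$ lies in a $(K,\eps)$-F{\o}lner subset of $LM$. In the other case, for all $K$ and $n$ there is a compact $L$ such that $LM$ always contains $n|M|$ disjoint sets $Kx$. For graphs, the enlargement property also appears in \cite{ET1}.

Much more is now known under topological amenability. Building on work of Glasner and Liu \cite{GL}, Elek and Tim\'ar \cite{ET2} proved that a second countable, minimal, principal, topologically amenable ample groupoid on the Cantor set is almost finite or purely infinite in the sense of Matui \cite{Mat1,Mat2}. Liu, Ma and Wu \cite{LMW} obtained comparison without principality. For graphs, ubiquitous amenability together with property~A yields F{\o}lner tilings \cite{ET1}.

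We make no such assumption. The dichotomy of \cite{MW} needs minimality, and it produces a F{\o}lner set for each $M$ separately. One would like to have the two improvements available for groups, namely a single enlargement rule and a tiling. We show that neither exists in general, and we find the exact obstruction to each. Our first result is what holds unconditionally.

\begin{mainthm}[Theorem \ref{thm:dichotomy}]\label{A}
Let $\CG$ be an \'etale groupoid with compact unit space. Exactly one of the following holds.
\begin{enumerate}
\item For every compact $K$ and $\eps>0$ there are compact sets $\CG^{(0)}\subseteq L_1\subseteq\dots\subseteq L_m$ such that, for every nonempty finite $M\subseteq\CG$, the set $L_jM$ is $(K,\eps)$-F{\o}lner for at least $(1-\eps)m$ indices $j$.
\item There is a nonempty closed invariant set $Y\subseteq\CG^{(0)}$ such that for every compact $K$ and every $n$ there are a compact $L$ and maps $f_1,\dots,f_n\colon\CG_Y\to\CG_Y$ for which the sets $Kf_i(x)$, $1\le i\le n$, $x\in\CG_Y$, are pairwise disjoint and $Kf_i(x)\subseteq Lx$.
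\end{enumerate}
The first alternative holds if and only if every source fiber is amenable.
\end{mainthm}

In (2) the choices do not depend on a finite set $M$, while in (1) the index $j$ still does. To see when this can be avoided, we say that $\CG$ \emph{has F{\o}lner expanders} if arbitrarily invariant F{\o}lner sets contain arbitrarily large expanders, with the relative size and the expansion bounded below (Definition \ref{def:expanders}). The following is our main result.

\begin{mainthm}[Theorem \ref{thm:additive}]\label{B}
For an \'etale groupoid $\CG$ with compact unit space, the following are equivalent.
\begin{enumerate}
\item For every compact $K$ and $\eps>0$ there are a compact $L$ and sets $x\in F_x\subseteq Lx$, $x\in\CG$, such that $\bigcup_{x\in M}F_x$ is $(K,\eps)$-F{\o}lner for every nonempty finite $M$.
\item Every source fiber is amenable and $\CG$ has no F{\o}lner expanders.
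\end{enumerate}
If $\CG$ is principal, one can then arrange that $\bigcup_{x\in M}F_x=L_0M$ for a single relatively compact set $L_0$.
\end{mainthm}

To prove (2)$\Rightarrow$(1), we let the index $j$ of Theorem \ref{A} vary with the point to be covered. This calls for a coloring of $\CG$ that is constant across most edges, although each color has small density around most points. We obtain it by repeatedly removing a smallest set with small relative boundary. The argument is related to Kun's theorem \cite{Kun}, which extracts expanders from a spectral gap, but no gap is available here.

Tilings have a different obstruction. We say that $\CG$ \emph{has hyperfinite F{\o}lner sets} if all sufficiently invariant sets can be cut into pieces of bounded size with small total boundary (Definition \ref{def:tilings}). This is weaker than topological amenability, and weaker than property~A of the fibers.

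\begin{mainthm}[Theorem \ref{thm:tilings}]\label{C}
An \'etale groupoid with compact unit space can be partitioned into arbitrarily invariant F{\o}lner sets of bounded diameter if and only if every source fiber is amenable and it has hyperfinite F{\o}lner sets. In this case one may take $m=1$ in Theorem \ref{A}.
\end{mainthm}

For minimal groupoids, tilings and paradoxical decompositions can be realized by open bisections, once a nowhere dense set of units is ignored. We call the resulting properties \emph{generic} (Definition \ref{def:generic}).

\begin{mainthm}[Theorem \ref{thm:generic}]\label{D}
Let $\CG$ be a second countable, minimal, topologically principal \'etale groupoid with infinite compact unit space. Then $\CG$ is generically almost finite or generically purely infinite if and only if it has hyperfinite F{\o}lner sets. The second case occurs exactly when $\CG$ is not fiberwise amenable.
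\end{mainthm}

For group actions, this follows from results in \cite{MU,CJMST}; see also \cite{BBW}. Theorem \ref{D} does not contain the theorem of \cite{ET2}, whose conclusion has no exceptional set. Outside the amenable setting that set cannot be avoided, since a free profinite action of $\mathbb F_2$ is generically purely infinite and preserves a probability measure.

Examples \ref{ex:expander} and \ref{ex:product} show that the conditions in Theorems \ref{A}(1), \ref{B} and \ref{C} are successively strictly stronger, already for minimal principal ample groupoids. We leave one point open. We do not characterize when the set $L_0$ in Theorem \ref{B} can be chosen compact; Theorem \ref{C} gives a sufficient condition.

Section \ref{sec:prelim} fixes notation. Sections \ref{sec:enlarge} and \ref{sec:expanders} contain the proofs of Theorems \ref{A} and \ref{B}. Section \ref{sec:tilings} treats tilings and minimal groupoids and ends with the examples.

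\section{Preliminaries}\label{sec:prelim}

\begin{notation}
From now on $\CG$ is a locally compact Hausdorff \'etale groupoid whose unit space $X=\CG^{(0)}$ is compact and nonempty. No countability is assumed. We write $\CG_u=s^{-1}(u)$ and $\CG_Y=s^{-1}(Y)$. A compact set $K$ is covered by finitely many open bisections, so
\[
\|K\|=\sup_{u\in X}\max\{|Ku|,|K^{-1}u|\}
\]
is finite, and $|KA|,|K^{-1}A|\le\|K\||A|$ for finite $A$. A \emph{scale} is a compact symmetric set containing $X$. Every compact set lies in a scale. For a scale $S$, the \emph{$S$-graph} on $\CG$ joins distinct $x,y$ when $y\in Sx$.
\end{notation}

\begin{defn}
A fiber $\CG_u$ is \emph{amenable} if it contains a $(K,\eps)$-F{\o}lner set for every compact $K$ and $\eps>0$. The groupoid is \emph{ubiquitously fiberwise amenable} if for all such $K,\eps$ there is a compact $L$ such that each $Lu$, $u\in X$, contains a $(K,\eps)$-F{\o}lner set (compare \cite[Proposition 5.5]{MW}).
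\end{defn}

It is convenient to measure boundaries continuously. A \emph{weight} is a continuous compactly supported function $k\colon\CG\to[0,1]$ with $k(x)=k(x^{-1})$. Put $k(x,y)=k(xy^{-1})$ if $s(x)=s(y)$, and $k(x,y)=0$ otherwise. For any nonnegative function $w$ of two variables we write $w(A,B)=\sum_{x\in A,y\in B}w(x,y)$, and for finite $A$ we set
\[
e_k(A)=k(A,\CG\setminus A).
\]
This quantity is additive over source fibers and invariant under right translation between fibers. For each compact $K$ there is a weight $k$ equal to $1$ on $K$. If $S$ is a scale containing the support of $k$ and $D=\|S\|$, then $k(\{x\},\CG)\le D$ for all $x$, and
\begin{equation}\label{eq:compare}
|KA\setminus A|\le e_k(A)\le D\,|SA\setminus A|.
\end{equation}
We call $(k,S,D)$ \emph{data for $K$}. Like every cut function, $e_k$ is submodular:
\begin{equation}\label{eq:submod}
e_k(A\cup B)+e_k(A\cap B)\le e_k(A)+e_k(B).
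\end{equation}

The next lemma takes the place of the local slice lemma of \cite{MW}. Let $F\subseteq\CG_u$ be finite. Choose pairwise disjoint open bisections $U_x\ni x$ for $x\in F$, and a compact neighborhood $V$ of $u$ contained in all $s(U_x)$. For $v\in V$ let $x_v$ be the element of $U_x$ with source $v$. We call $A_v=\{x_v:x\in A\}$ the \emph{local copy} of $A\subseteq F$ at $v$.

\begin{lem}\label{lem:copy}
The set $\bigcup_{v\in V}F_v$ is compact, and $v\mapsto e_k(A_v)$ is continuous for every weight $k$ and every $A\subseteq F$.
\end{lem}

\begin{proof}
The maps $v\mapsto x_v$ are continuous. So is $d(v)=\sum_{y\in\CG_v}k(y)$, because $\CG$ is \'etale. Now use $e_k(A_v)=\sum_{x\in A}d(r(x_v))-\sum_{x,y\in A}k(x_vy_v^{-1})$.
\end{proof}

\section{F{\o}lner enlargements}\label{sec:enlarge}

In this section we prove Theorem \ref{A}. Fix a weight $k$ and $\eps>0$, and put $\psi(A)=e_k(A)-\eps|A|$. A finite subset $C$ of a fiber is \emph{$(k,\eps)$-critical} if $\psi(C)\le\psi(Z)$ for all $Z\subseteq C$. These sets are the isolated cores of Vir\'ag \cite{Vir}, and they play the part of the minimizing set in \cite{Pet}.

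\begin{lem}\label{lem:critical}
Let $L$ be compact, and let $W$ be the union of all $(k,\eps)$-critical subsets of the sets $Lu$, $u\in X$. Then $W$ is compact and $e_k(WA)\le\eps|WA|$ for every finite $A$. If all fibers are amenable, then $L$ can be chosen so that moreover $|A|\le\|W\||WA|$ for every finite $A$.
\end{lem}

\begin{proof}
Let a net $x_i\in W$ converge to $x$, with $x_i\in C_i\subseteq Lu_i$ and $C_i$ critical. After passing to a subnet, the $C_i$ have the same size and, suitably enumerated, converge pointwise to a set $C\subseteq Ls(x)$ containing $x$. The limit points are distinct because $s$ is locally injective, so $C_i$ is eventually the local copy of $C$ at $u_i$. By Lemma \ref{lem:copy}, $C$ is critical. Hence $W$ is closed in $L$.

If $C$ is critical and $B$ is finite, then \eqref{eq:submod} gives
\[
\psi(B\cup C)\le\psi(B)+\psi(C)-\psi(B\cap C)\le\psi(B).
\]
Starting from $\psi(\varnothing)=0$, we see that $\psi\le0$ on finite unions of critical sets. Right translates of critical sets are critical, so $WA$ is such a union.

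If all fibers are amenable, then by \eqref{eq:compare} each contains a set with $\psi<0$. By Lemma \ref{lem:copy} and the compactness of $X$, there is a compact $L$ such that each $Lu$ contains such a set $F$. A minimizer of $\psi$ among the subsets of $F$ is critical and nonempty. Thus $s(W)=X$, and so $A\subseteq W^{-1}WA$.
\end{proof}

\begin{thm}\label{thm:dichotomy}
Exactly one of the alternatives \textup{(1)} and \textup{(2)} of Theorem \ref{A} holds. Alternative \textup{(1)} is equivalent to ubiquitous fiberwise amenability, and to the amenability of all fibers. If $\CG$ is not fiberwise amenable, then \textup{(2)} holds with $Y=X$.
\end{thm}

\begin{proof}
Taking $M=\{u\}$ shows that (1) implies ubiquitous fiberwise amenability, which implies that all fibers are amenable. Alternative (2), with $K=X$ and $n=2$, gives $|LF|\ge2|F|$ for all finite $F\subseteq\CG_Y$, so the fibers over $Y$ are not amenable.

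Suppose that all fibers are amenable. Let $(k,S,D)$ be data for $K$, let $W$ be given by the last part of Lemma \ref{lem:critical} for $(k,\eps/2)$, and put $N=\|W\|$. Fix $m\ge2DN/\eps^2$ and define
\[
L_j=S^j\cup WS^{m+1},\qquad j=1,\dots,m.
\]
Let $M$ be finite and nonempty, and put $C=WS^{m+1}M$. By \eqref{eq:compare},
\[
\sum_{j=1}^m e_k(S^jM)\le D\sum_{j=1}^m|S^{j+1}M\setminus S^jM|\le D|S^{m+1}M|\le DN|C|.
\]
So $e_k(S^jM)>\frac\eps2|C|$ for at most $2DN/\eps\le\eps m$ indices. For every other $j$ we have $e_k(L_jM)\le e_k(S^jM)+e_k(C)\le\eps|C|\le\eps|L_jM|$. This proves (1).

Suppose instead that some fiber contains no $(K_0,\eps)$-F{\o}lner set. Let $(k,S,D)$ be data for $K_0$ and put
\[
Y=\{u\in X: e_k(F)\ge\eps|F|\text{ for all finite }F\subseteq\CG_u\}.
\]
This set is nonempty, invariant by right translation, and closed by Lemma \ref{lem:copy}. If $\CG$ is not fiberwise amenable, we can choose $K_0,\eps$ so that $Y=X$. By \eqref{eq:compare},
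\begin{equation}\label{eq:growth}
|S^tM|\ge(1+\eps/D)^t|M|\quad\text{for all finite }M\subseteq\CG_Y\text{ and }t\ge0.
\end{equation}
The rest is the usual matching argument, as in \cite{CGH}. Let $K$ be a scale, and let $Z\subseteq\CG_Y$ be maximal such that the sets $Kz$, $z\in Z$, are disjoint. Then $\CG_Y=K^2Z$, so $|A|\le\|K^2\||K^2A\cap Z|$ for finite $A\subseteq\CG_Y$. For large $t$ it follows that $|K^2S^tM\cap Z|\ge n|M|$ for all finite $M\subseteq\CG_Y$. Hall's theorem gives an injection $(i,x)\mapsto f_i(x)\in K^2S^tx\cap Z$, and (2) holds with $L=K^3S^t$.
\end{proof}

\begin{cor}\label{cor:enlarge}
If all fibers are amenable, then for every compact $K$ and $\delta>0$ there is a compact $L$ such that every nonempty finite $M$ lies in a $(K,\delta)$-F{\o}lner subset of $LM$. If $\CG$ is minimal and fiberwise amenable, then all fibers are amenable.
\end{cor}

\begin{proof}
For the first claim take $\delta<1$ and $L=L_m$. For the second, minimality would force $Y=X$ in alternative (2).
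\end{proof}

Thus we recover Theorems C and D of \cite{MW} for compact unit spaces.

\section{Expanders in F{\o}lner sets}\label{sec:expanders}

\begin{defn}\label{def:expanders}
A finite set $E\subseteq\CG$ is a \emph{$(K_0,c)$-expander} if
\[
|K_0A\cap(E\setminus A)|\ge c|A|\quad\text{for all }A\subseteq E\text{ with }|A|\le|E|/2.
\]
We say that $\CG$ \emph{has F{\o}lner expanders} if there are a compact $K_0$ and $c>0$ with the following property. For every compact $K$, every $\delta>0$ and every $n$, some $(K,\delta)$-F{\o}lner set $F$ contains a $(K_0,c)$-expander $E$ with $|E|\ge\max\{n,c|F|\}$.
\end{defn}

We shall measure local density by a random walk. For a scale $H$, put $P_H(x,y)=1/(2\|H\|)$ when $x,y$ are adjacent in the $H$-graph, and $P_H(x,y)=0$ for other distinct $x,y$. Define $P_H(x,x)$ so that the rows sum to $1$. Then $P_H$ is symmetric and $P_H(x,x)\ge\frac12$, so $0\le P_H\le1$ as an operator on $\ell^2(\CG)$. Let $b_H(A)$ be the number of edges of the $H$-graph leaving $A$. Note that $|HA\setminus A|\le b_H(A)$, and that $e_k(A)\le b_H(A)$ for weights $k$ supported in $H$.

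The first lemma is a Cheeger-type estimate. It says that a set which the walk does not leave quickly has positive density in a very invariant set.

\begin{lem}\label{lem:smooth}
For every scale $H$ and $\eta,\delta>0$ there is $t\ge1$ such that $q=P_H^{2t}$ has the following property. If $T$ is finite and $q(T,T)>\eta|T|$, then there is a finite set $A$ with
\[
|A|\le4|T|/\eta,\qquad|A\cap T|\ge\eta|T|/2,\qquad b_H(A)\le\delta|T|.
\]
\end{lem}

\begin{proof}
Put $h=\|H\|$ and $f=q1_T$. Then $0\le f\le1$, $\sum_xf(x)=|T|$ and $\sum_{x\in T}f(x)>\eta|T|$. Hence the first two inequalities hold for $A_\tau=\{f>\tau\}$ whenever $\eta/4\le\tau\le\eta/2$. Since $(1-\lambda)\lambda^{4t}\le1/(4t)$ on $[0,1]$, summing over the edges of the $H$-graph gives
\[
\sum_{\{x,y\}}(f(x)-f(y))^2=2h\,\langle(1-P_H)P_H^{4t}1_T,1_T\rangle\le\frac{h|T|}{2t}.
\]
At most $4h|T|/\eta$ edges meet $A_{\eta/4}$. By the Cauchy--Schwarz inequality,
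\[
\int_{\eta/4}^{\eta/2}b_H(A_\tau)\,d\tau\le\sum_{\{x,y\}\cap A_{\eta/4}\ne\varnothing}|f(x)-f(y)|\le h|T|\sqrt{2/(\eta t)}.
\]
If $t$ is large in terms of $h,\eta,\delta$, then some $A_\tau$ also satisfies the third inequality.
\end{proof}

The following proposition is the key step. Its pieces need not have bounded size, but each of them is thin at one fixed scale.

\begin{prop}\label{prop:partition}
Suppose that $\CG$ has no F{\o}lner expanders. Let $k$ be a weight supported in a scale $S$, and let $0<\eta<1$. There are a scale $H\supseteq S$ and integers $t,n_1\ge1$ with the following property. Put $q=P_H^{2t}$, and let $\CG'$ be the union of the components of the $S$-graph with more than $n_1$ elements. Then every finite $F\subseteq\CG'$ has a partition into sets $T_i$ with
\[
\sum_ik(T_i,F\setminus T_i)\le2\eta|F|\qquad\text{and}\qquad q(T_i,T_i)\le\eta|T_i|\ \text{ for all }i.
\]
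\end{prop}

\begin{proof}
Put $D=\|S\|$, $\ell=1+\log_2(4/\eta)$ and $c=\eta/(4D\ell)$. By hypothesis there are a scale $H\supseteq S$, $\delta_0>0$ and $n_0\ge2$ such that no $(H,\delta_0)$-F{\o}lner set $A$ contains an $(S,c)$-expander with at least $\max\{n_0,c|A|\}$ elements. Choose $0<\delta<\min\{1/n_0,\ \eta\delta_0/2,\ \eta^2/4\}$, take $t$ from Lemma \ref{lem:smooth}, and put $n_1=\lceil4n_0/\eta\rceil$.

\smallskip
\emph{Claim.} Let $R\subseteq\CG'$ be finite, and let $T\subseteq R$ have least size among the nonempty subsets with $k(T,R\setminus T)\le\eta|T|$. Then $q(T,T)\le\eta|T|$.

\smallskip
Suppose not, and take $A$ from Lemma \ref{lem:smooth}. If $|T|<n_0$, then $b_H(A)<1$, so $A$ is a union of components of the $S$-graph. This is impossible, since $|A|\le n_1$ and $A$ meets $\CG'$. Hence $|T|\ge n_0$.

The set $A$ is $(H,\delta_0)$-F{\o}lner, because $b_H(A)\le\delta_0\eta|T|/2\le\delta_0|A|$. Every $E\subseteq A$ with $|E|\ge|T|$ satisfies $|E|\ge\max\{n_0,c|A|\}$, so it is not an $(S,c)$-expander. It therefore has a nonempty subset $E'$ with
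\[
|E'|\le|E|/2\qquad\text{and}\qquad k(E',E\setminus E')\le Dc|E'|.
\]
Starting from $B=A\cap R$, cut in this way any piece with at least $|T|$ elements. We end with a partition of $B$ into nonempty sets $B_i$ with $|B_i|<|T|$.

Charge $Dc$ to each point of $E'$ at each cut. If a point is charged $j$ times, then the piece cut on the last occasion has at least $|T|$ and at most $2^{1-j}|B|$ elements. As $|B|\le4|T|/\eta$, this gives $j\le\ell$. Consequently
\[
\sum_ik(B_i,B\setminus B_i)\le2Dc\ell|B|=\eta|B|/2.
\]
Moreover $|B|\ge|A\cap T|\ge\eta|T|/2$, so $k(B,R\setminus B)\le b_H(A)\le\eta^2|T|/4\le\eta|B|/2$. Adding, we get $\sum_ik(B_i,R\setminus B_i)\le\eta|B|$. Thus some $B_i$ satisfies $k(B_i,R\setminus B_i)\le\eta|B_i|$, contrary to the minimality of $T$. This proves the claim.

Now put $R_1=F$. While $R_i\ne\varnothing$, choose $T_i\subseteq R_i$ as in the claim and put $R_{i+1}=R_i\setminus T_i$. The choice is possible because $R_i$ itself satisfies the constraint. Finally, $\sum_ik(T_i,F\setminus T_i)=2\sum_ik(T_i,R_{i+1})\le2\eta|F|$.
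\end{proof}

We next pass from partitions of finite sets to one coloring of $\CG'$. Keep the notation of Proposition \ref{prop:partition} and let $m=\lceil1/\eta\rceil$. For $\varphi\colon\CG'\to\{1,\dots,m\}$ and finite $F\subseteq\CG'$, define
\[
\CE_\varphi(F)=\sum_{\substack{x,y\in F\\ \varphi(x)\ne\varphi(y)}}k(x,y)+\sum_{\substack{x,y\in F\\ \varphi(x)=\varphi(y)}}q(x,y).
\]

\begin{lem}\label{lem:color}
There is $\varphi$ such that $\CE_\varphi(F)\le4\eta|F|+2(k+q)(F,\CG'\setminus F)$ for all finite $F\subseteq\CG'$.
\end{lem}

\begin{proof}
Color the pieces $T_i$ of $F$ independently and uniformly. The expected value of $\CE(F)$ is at most $2\eta|F|+\eta|F|+|F|/m$. So $F$ has a coloring with $\CE(F)\le4\eta|F|$.

For finite $\Omega\subseteq\CG'$, let $\varphi_\Omega$ minimize $\CE_\varphi(\Omega)$. For $F\subseteq\Omega$ and any $\varphi$,
\[
0\le\CE_\varphi(\Omega)-\CE_\varphi(F)-\CE_\varphi(\Omega\setminus F)\le2(k+q)(F,\CG'\setminus F).
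\]
Compare $\varphi_\Omega$ with its modification by the above coloring on $F$. This shows that $\varphi_\Omega$ satisfies the required inequality for all $F\subseteq\Omega$. Any cluster point of the net $(\varphi_\Omega)$ in $\{1,\dots,m\}^{\CG'}$ is as required.
\end{proof}

We can now prove Theorem \ref{B}. The extra condition (2) below shows that F{\o}lner expanders obstruct every choice of enlargements that is stable under adding a point.

\begin{thm}\label{thm:additive}
The following are equivalent.
\begin{enumerate}
\item For every compact $K$ and $\eps>0$ there are a compact $L$ and sets $x\in F_x\subseteq Lx$ such that $\bigcup_{x\in M}F_x$ is $(K,\eps)$-F{\o}lner for every nonempty finite $M$.
\item For every compact $K$ and $\eps>0$ there are a compact $L$, a constant $C$, and sets $M\subseteq F(M)\subseteq LM$ for finite $M$, such that $F(M)$ is $(K,\eps)$-F{\o}lner for $M\ne\varnothing$ and $|F(M\cup\{x\})\mathbin{\triangle}F(M)|\le C$ for all $M$ and $x$.
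\item All fibers are amenable and $\CG$ has no F{\o}lner expanders.
\end{enumerate}
If $\CG$ is principal, then in \textup{(1)} one may take $F_x=L_0x$ with $L_0$ relatively compact.
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). Take $F(M)=\bigcup_{x\in M}F_x$ and $C=\|L\|$.

(2)$\Rightarrow$(3). The sets $F(\{u\})$ show that the fibers are amenable. Suppose that $K_0$ and $c$ witness F{\o}lner expanders, and apply (2) with $K_0$ and some $\eps<c^2/8$. Choose an $(L,1)$-F{\o}lner set $F$ containing a $(K_0,c)$-expander $E$ with $|E|\ge\max\{4C,c|F|\}$. Let $M$ grow from $\varnothing$ to $E$ one point at a time. Then $|F(M)\cap E|$ goes from $0$ to $|E|$ in steps of at most $C$, so at some stage it lies between $|E|/4$ and $|E|/2$. At that stage
\[
|K_0F(M)\setminus F(M)|\ge c|E|/4\ge c^2|F|/4,\qquad|F(M)|\le|LF|\le2|F|.
\]
This contradicts the choice of $\eps$.

(3)$\Rightarrow$(1). Let $(k,S,D)$ be data for $K$. Take $W$ from the last part of Lemma \ref{lem:critical} for $(k,\eps/2)$, and choose $0<\eta<1$ with
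\[
\|W\|\bigl(5\eta+D\sqrt{5\eta}\bigr)\le\eps/2.
\]
Let $H,t,n_1,q,\CG',m,\varphi$ be given by Proposition \ref{prop:partition} and Lemma \ref{lem:color}, and put $Q=H^{2t}$. Then $(k+q)(x,y)>0$ implies $y\in Qx$. By Corollary \ref{cor:enlarge} there is a compact $L'$ such that for every nonempty finite $M$ there is a set $F$ with
\begin{equation}\label{eq:F}
Q^{2m+2}M\subseteq F\subseteq L'M,\qquad|QF\setminus F|\le\frac{\eta|F|}{2(D+1)}.
\end{equation}
For $x\in\CG$, let $V_x$ consist of all $y\in\CG'$ with $y\in Q^{2\varphi(y)}x$, together with the component of $x$ in the $S$-graph if $x\notin\CG'$. Define
\[
F_x=V_x\cup WL'x.
\]
Then $x\in F_x\subseteq Lx$ for $L=Q^{2m}\cup S^{n_1}\cup WL'$.

Fix a nonempty finite $M$ and a set $F$ as in \eqref{eq:F}, and put $V=\bigcup_{x\in M}V_x$. Since $(k+q)(F,\CG\setminus F)\le(D+1)|QF\setminus F|$, Lemma \ref{lem:color} gives
\begin{equation}\label{eq:energy}
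\CE_\varphi(F\cap\CG')\le5\eta|F|.
\end{equation}
Let $\rho(y)=\inf\{j\ge0:y\in Q^jM\}$. Then $V\cap\CG'=\{y\in\CG':\rho(y)\le2\varphi(y)\}$, and $V\setminus\CG'$ is a union of components of the $S$-graph. Put
\[
Z=\{z\in\CG':\rho(z)=2\varphi(z)+1\}.
\]
Suppose that $y\in V$, $z\notin V$ and $k(y,z)>0$. Then $y,z\in\CG'$ and $\rho(z)\le\rho(y)+1$, so both points lie in $F\cap\CG'$. If $\varphi(y)=\varphi(z)$, then $z\in Z$. Hence \eqref{eq:energy} gives $e_k(V)\le5\eta|F|+D|Z|$.

It remains to bound $|Z|$. If $z,z'\in Z$ and $q(z,z')>0$, then $|\rho(z)-\rho(z')|\le1$, which forces $\varphi(z)=\varphi(z')$. So $q(Z,Z)\le5\eta|F|$ by \eqref{eq:energy}. The function $P_H^t1_Z$ has sum $|Z|$ and is supported in $QZ\subseteq F$. Therefore
\[
|Z|^2\le|F|\,\|P_H^t1_Z\|_2^2=|F|\,q(Z,Z)\le5\eta|F|^2.
\]
Since $|F|\le|L'M|\le\|W\||WL'M|$, the choice of $\eta$ yields $e_k(V)\le\frac\eps2|WL'M|$. Also $e_k(WL'M)\le\frac\eps2|WL'M|$. By \eqref{eq:submod} and \eqref{eq:compare}, the set $\bigcup_{x\in M}F_x=V\cup WL'M$ is $(K,\eps)$-F{\o}lner.

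Finally, let $\CG$ be principal. Choose a set $I\subseteq X$ meeting each orbit exactly once, and put $L_0=\bigcup_{x\in\CG_I}F_xx^{-1}\subseteq L$. Since $r\colon\CG_I\to X$ is a bijection, $X\subseteq L_0$ and $L_0x=F_x$ for $x\in\CG_I$. Every fiber is a right translate of one over $I$. So $L_0M$ is $(K,\eps)$-F{\o}lner when $M$ lies in one fiber, and hence for all nonempty finite $M$.
\end{proof}

\begin{rem}
Expanders do not embed coarsely into Hilbert space, even by injective uniformly Lipschitz maps into a space that does. So if the fibers are amenable and embed coarsely into Hilbert space, uniformly over $X$, then the conditions of Theorem \ref{thm:additive} hold. For minimal $\CG$, Theorems \ref{thm:dichotomy} and \ref{thm:additive} give a trichotomy. Exactly one of the following occurs: Theorem \ref{B}(1) holds, $\CG$ has F{\o}lner expanders, or Theorem \ref{A}(2) holds with $Y=X$.
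\end{rem}

\section{Tilings and minimal groupoids}\label{sec:tilings}

\subsection{F{\o}lner tilings}

\begin{defn}\label{def:tilings}
A family of sets is \emph{$L$-bounded} if $T\subseteq Lx$ for each member $T$ and each $x\in T$. We call $\CG$ \emph{tileable} if for every compact $K$ and $\eps>0$ it has a partition into $(K,\eps)$-F{\o}lner sets that is $L$-bounded for some scale $L$.

We say that $\CG$ \emph{has hyperfinite F{\o}lner sets} if for every compact $K$ and $\eps>0$ there are a compact $K'$, $\delta>0$ and $n$ such that every $(K',\delta)$-F{\o}lner set $F$ has a partition into sets $A$ of size at most $n$ with $\sum_A|KA\setminus A|\le\eps|F|$.
\end{defn}

By \eqref{eq:compare}, we may equally use $\sum_Ae_k(A)$ for weights $k$. The condition holds vacuously if $\CG$ is not fiberwise amenable. It also holds if the fibers have property~A uniformly, for instance if $\CG$ is topologically amenable, because then all finite subsets are uniformly hyperfinite \cite[Theorem 1]{ET1}.

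To build a tiling we first cover most of each F{\o}lner set, and then distribute the remaining points by a matching. This scheme is that of \cite{DHZ,ET1,GMRS}.

\begin{lem}\label{lem:packing}
Suppose that $\CG$ has hyperfinite F{\o}lner sets. Let $k$ be a weight and $0<\eps<1$. There are scales $L_1,K'$, a number $\delta>0$, and an $L_1$-bounded family $\CT$ of disjoint nonempty sets with $e_k(T)\le\eps|T|$, such that $U=\CG\setminus\bigcup\CT$ satisfies $|U\cap F|\le\eps|F|$ for every $(K',\delta)$-F{\o}lner set $F$.
\end{lem}

\begin{proof}
Let $S$ be a scale containing the support of $k$, and put $\eta=\eps^2/5$. Choose $K',\delta,n$ so that each $(K',\delta)$-F{\o}lner set $F$ has a partition into sets $A$ of size at most $n$ with $\sum_Ae_k(A)\le\eta^2|F|$. We may assume that $K'\supseteq S^{2n}$ and $\delta\le1$. Put $L_1=S^n$.

Call a nonempty set \emph{small} if it is connected in the $S$-graph and has at most $n$ elements. Each small set meets a bounded number of others, so we can color the small sets with finitely many colors, giving different colors to distinct sets that meet. Put $R_1=\CG$ and run through the colors cyclically. At stage $i$, obtain $R_{i+1}$ by removing all small $T\subseteq R_i$ of the current color with $k(T,R_i\setminus T)\le\eta|T|$. Let $R=\bigcap_iR_i$, and let $\CT$ consist of the removed sets with $e_k(T)\le\eps|T|$.

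Every small $T\subseteq R$ has $k(T,R\setminus T)>\eta|T|$, because the finite sets $R_i\cap ST$ stabilize. If $|A|\le n$, summing over the components of $A\cap R$ gives $\eta|A\cap R|\le e_k(A)$. Hence $|F\cap R|\le\eta|F|$ for each $(K',\delta)$-F{\o}lner set $F$.

An edge leaving a set $T$ removed at stage $i$ either ends in $R_i\setminus T$ or ends in a set $T'$ removed earlier. In both cases it is counted in the removal test of $T$ or of $T'$. If $T$ meets $F$, then $T$ and $T'$ lie in $S^{2n}F$. Therefore
\[
\sum_{T\text{ removed},\ T\cap F\ne\varnothing}e_k(T)\le2\eta|S^{2n}F|\le4\eta|F|.
\]
So the removed sets outside $\CT$ cover at most $4\eta|F|/\eps$ points of $F$. Altogether $|U\cap F|\le(\eta+4\eta/\eps)|F|\le\eps|F|$.
\end{proof}

\begin{thm}\label{thm:tilings}
The groupoid $\CG$ is tileable if and only if all fibers are amenable and it has hyperfinite F{\o}lner sets. In that case, for every compact $K$ and $\eps>0$ there is a compact $L\supseteq X$ such that $LM$ is $(K,\eps)$-F{\o}lner for every nonempty finite $M$.
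\end{thm}

\begin{proof}
Throughout, $0<\eps<1$ and $(k,S,D)$ are data for $K$.

Suppose that $\CG$ is tileable. Clearly the fibers are amenable. Take an $L$-bounded partition into sets $T$ with $e_k(T)\le\eps|T|$, and a weight $k'$ equal to $1$ on the scale $L$. Any finite $F$ is partitioned by the sets $T\cap F$, which have size at most $\|L\|$. Since $e_k(T\cap F)\le e_k(T)+D|T\setminus F|$,
\begin{equation}\label{eq:hyp}
\sum_Te_k(T\cap F)\le\eps|LF|+D|LF\setminus F|\le\eps|F|+(D+1)e_{k'}(F).
\end{equation}
Thus $\CG$ has hyperfinite F{\o}lner sets.

Conversely, put $p=\lceil4D/\eps\rceil$ and apply Lemma \ref{lem:packing} with $\eps'=1/(4p^2)$ in place of $\eps$. Mark $\max\{1,\lfloor|T|/p\rfloor\}\ge|T|/(2p)$ points in each $T\in\CT$, and let $Z$ be the set of marked points. Take $L$ from Corollary \ref{cor:enlarge} for $(K',\delta)$. A nonempty finite $M\subseteq U$ lies in a $(K',\delta)$-F{\o}lner set $F\subseteq LM$, and so $|M|\le\eps'|F|$. The members of $\CT$ meeting $F$ lie in $L_1LM$ and have total size at least $|F|/2$. Hence
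\begin{equation}\label{eq:hall}
|Z\cap L_1LM|\ge|F|/(4p)\ge p|M|.
\end{equation}
By Hall's theorem, we can assign to the points $x\in U$ disjoint $p$-element subsets of $Z\cap L_1Lx$. If one of the points assigned to $x$ lies in some $T\in\CT$ with $|T|\ge p$, add $x$ to one such $T$. Otherwise these points lie in $p$ distinct members of $\CT$, which have no other marked points, and we merge these members with $x$.

The resulting partition of $\CG$ is bounded by the fourth power of any scale containing $L_1L$. Each of its sets consists of a union $B$ of members of $\CT$ and at most $|B|/p$ further points. Its boundary $e_k$ is thus at most $(\eps'+D/p)|B|\le\eps|B|$. So $\CG$ is tileable.

For the last claim put $\eta=\eps^2/(8D)$, and take an $L_1$-bounded partition with $e_k(T)\le\eta|T|$. Let $C_T$ minimize $\psi=e_k-\frac\eps2|\cdot|$ among the subsets of $T$. Then $C_T$ is $(k,\eps/2)$-critical, and $-\frac\eps2|C_T|\le\psi(C_T)\le\psi(T)\le(\eta-\frac\eps2)|T|$. This gives $|T\setminus C_T|\le\frac{\eps}{4D}|T|$, and hence $|T\setminus C_T|\le\frac\eps{2D}|C_T|$.

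Let $W$ be the compact set that Lemma \ref{lem:critical} associates to $L_1$ and $(k,\eps/2)$, and put $L=X\cup W$. We have $C_T\subseteq Wx$ for all $x\in T$. Summing over the sets $T$ that meet $M$, we obtain $|M\setminus WM|\le\frac\eps{2D}|WM|$. Therefore $e_k(LM)\le e_k(WM)+D|M\setminus WM|\le\eps|LM|$.
\end{proof}

\begin{rem}
The proofs of Theorems \ref{thm:additive} and \ref{thm:tilings} apply equally to a uniformly locally finite extended metric space. One uses metric neighborhoods in place of products with compact sets, and ubiquitous amenability in place of the amenability of all fibers. In particular, such a space has F{\o}lner tilings if and only if it is ubiquitously amenable and has hyperfinite F{\o}lner sets. This replaces property~A in \cite{ET1} by a necessary and sufficient condition.
\end{rem}

\subsection{Almost finite and purely infinite groupoids}

\begin{defn}\label{def:generic}
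We call $\CG$ \emph{generically almost finite} if for every compact $K$ and $\eps>0$ there is a relatively compact open principal subgroupoid $\CH$, with $\CH^{(0)}$ dense in $X$, such that $\CH u$ is $(K,\eps)$-F{\o}lner for all $u\in\CH^{(0)}$.

We call $\CG$ \emph{generically purely infinite} if for every nonempty open $U\subseteq X$ there are two relatively compact open bisections whose sources are dense subsets of $U$ and whose ranges are disjoint subsets of $U$.
\end{defn}

In this subsection $\CG$ is second countable, minimal and topologically principal, and $X$ is infinite. Then $X$ has no isolated points and all orbits are infinite. Since countably many open bisections cover $\CG$, the source of a meager subset of $\CG$ is meager, and so is the saturation of a meager subset of $X$.

The units with trivial isotropy form an invariant dense $G_\delta$ set $X'$. We allow ourselves to shrink $X'$ to smaller invariant comeager Borel sets. The range map identifies $\CG_u$ with the orbit of $u\in X'$. Through it, weights and $S$-graphs become Borel structures on $X'$, and all inequalities for finite subsets of fibers hold for finite subsets of $X'$, with $L\cdot M=r(LM)$ in place of $LM$.

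We use two published facts. A Borel graph of bounded degree has a Borel proper coloring with finitely many colors \cite{KST}. For a locally finite Borel graph on a Polish space, some comeager set is the union of two Borel sets, each of which induces a subgraph with finite components \cite{CM,CJMST}; see \cite[Theorem 1.5(1)]{BW}.

\begin{lem}\label{lem:borel}
Let $A,Z_0,Z_1\subseteq X'$ be Borel and $L$ compact. Suppose that $|(L\cdot M)\cap Z_i|\ge|M|$ for $i=0,1$ and all finite $M\subseteq A$. After shrinking $X'$, there are a Borel partition $A=A_0\sqcup A_1$ and Borel injections $g_i\colon A_i\to Z_i$ with $g_i(x)\in L\cdot x$.
\end{lem}

\begin{proof}
Join distinct $x,y$ when $L\cdot x$ meets $L\cdot y$. By the second fact, we can arrange that both $A_i$ induce subgraphs with finite components. Apply Hall's theorem to each component, and use a Borel linear order of $X$ to select a matching. Different components of $A_i$ have disjoint sets of possible images.
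\end{proof}

For a Borel set $B\subseteq\CG$, let $B^*$ be the union of all open sets in which $B$ is comeager. Then $B^*\subseteq\overline B$, and $B\mathbin\triangle B^*$ is meager. After shrinking $X'$, we have $B^*u=Bu$ for all $u\in X'$.

\begin{thm}\label{thm:generic}
Let $\CG$ be second countable, minimal and topologically principal, with $X$ infinite.
\begin{enumerate}
\item $\CG$ is generically purely infinite if and only if it is not fiberwise amenable.
\item $\CG$ is generically almost finite if and only if it is fiberwise amenable and has hyperfinite F{\o}lner sets.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Suppose that $\CG$ is generically purely infinite, and take the two bisections for $U=X$ inside a compact set $L$. Some orbit lies in both of their sources. For $u$ in that orbit, $|LF|\ge2|F|$ for all finite $F\subseteq\CG_u$. By Corollary \ref{cor:enlarge}, $\CG$ is not fiberwise amenable.

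Conversely, suppose that \eqref{eq:growth} holds with $Y=X$. Choose four disjoint nonempty open sets $Z_{ji}\subseteq U$, where $j,i\in\{0,1\}$. By minimality and compactness there is a compact $L_0$ such that $L_0\cdot x$ meets each $Z_{ji}$ for all $x\in X$. Thus $|A|\le\|L_0\||(L_0\cdot A)\cap Z_{ji}|$ for finite $A\subseteq X'$. By \eqref{eq:growth}, Lemma \ref{lem:borel} applies with $L=L_0S^t$ for large $t$. For $j=0,1$ it gives a Borel set $B_j\subseteq L$ on which $s$ and $r$ are injective, with $s(B_j)=U\cap X'$ and $r(B_j)\subseteq Z_{j0}\cup Z_{j1}$. The maps $s$ and $r$ are also injective on the open set $B_j^*$, since a failure would persist on a nonempty open set of units, and so at a point of $X'$. The sets $B_j^*\cap s^{-1}(U)\cap r^{-1}(Z_{j0}\cup Z_{j1})$ are the required bisections.

(2) Suppose that $\CG$ is generically almost finite. It is clearly fiberwise amenable. Given a weight $k$ and $0<\eps<1$, choose $\CH$ with $e_k(\CH v)\le\eps|\CH v|$ for all $v\in\CH^{(0)}$, and a unit $u$ whose orbit lies in $\CH^{(0)}$. The sets $\CH x$ form a bounded partition of $\CG_u$. So every finite $F\subseteq\CG_u$ has a partition into sets of uniformly bounded size whose total boundary is at most the right side of \eqref{eq:hyp}. This property passes to the fibers over the orbit of $u$ by translation, to all fibers by Lemma \ref{lem:copy} and minimality, and to all finite sets by additivity. Hence $\CG$ has hyperfinite F{\o}lner sets.

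For the converse, note that all fibers are amenable by Corollary \ref{cor:enlarge}. Take $k,S,D,p,\eps'$ as in the proof of Theorem \ref{thm:tilings}. Since the fibers are infinite, Lemma \ref{lem:copy} gives a scale $K_1\supseteq S$ with $|K_1x|\ge2p$ for all $x$. Run the construction of Lemma \ref{lem:packing} on $X'$, for $\eps'$ and a weight equal to $1$ on $K_1$. With a Borel coloring of the small sets, the family $\CT$ is Borel. Its members satisfy $e_k(T)\le\eps'|T|$ and $2p\le|K_1\cdot T|\le2|T|$.

Choose the set $Z$ of marked points to be Borel. By \eqref{eq:hall} and Lemma \ref{lem:borel} with $Z_0=Z_1=Z$, we can attach the uncovered points to nearby members of $\CT$ in a Borel way, so that $T$ receives at most $2|T|/p$ of them. As $\eps'+2D/p\le\eps$, this gives a bounded Borel partition of $X'$ into sets with $e_k(T)\le\eps|T|$. Let $B$ be the set of arrows whose endpoints lie in the same part. It is a relatively compact Borel subgroupoid.

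The open set $B^*$ is symmetric and contains $X$. If $V,V'\subseteq B^*$ are open bisections, then all elements of $VV'$ with source in $X'$ lie in $B$, so $VV'\subseteq B^*$. Thus $B^*$ is a subgroupoid. The function $v\mapsto|B^*v|$ is bounded and lower semicontinuous, so it is locally constant on a dense open set. The nontrivial isotropy in $\overline B$ lies over a compact set disjoint from $X'$. Let $O$ be the set of units near which $|B^*v|$ is constant and $B^*$ has trivial isotropy. Then $O$ is open, dense and $B^*$-invariant, and we put $\CH=B^*|_O$. For $u\in O$ and $v\in X'$ near $u$, the set $Bv$ is the local copy of $\CH u$. By Lemma \ref{lem:copy}, $e_k(\CH u)\le\eps|\CH u|$.
\end{proof}

\subsection{Examples}

The first example combines the groupoid of a box space, as in \cite{AFS}, with Kaimanovich's idea \cite{Kai} of attaching F{\o}lner sets along sparse subsets of a nonamenable relation.

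\begin{example}\label{ex:expander}
We construct a second countable, minimal, principal, ample groupoid that has F{\o}lner expanders. It is fiberwise amenable but fails the conditions of Theorem \ref{B}.

Let $\Gamma=\mathrm{SL}_3(\Z)$, with a finite symmetric generating set $\Sigma$. Choose nested normal subgroups $\Gamma_n$, $n\ge1$, of finite index and trivial intersection, such that $\Lambda_n=\Gamma/\Gamma_n$ satisfies $|\Lambda_{n+1}|\ge2^{n+1}|\Lambda_n|$. By property (T), the Cayley graphs of the $\Lambda_n$ are expanders \cite{Lub}. Put $\Lambda_\infty=\varprojlim\Lambda_n$ and $\Lambda=\bigsqcup_{1\le n\le\infty}\Lambda_n$. Points of $\Lambda_n$ have \emph{level} $n$. We topologize $\Lambda$ so that the points of finite level are isolated, and the basic neighborhoods of $z\in\Lambda_\infty$ consist of the points of level at least $n$ with the same image as $z$ in $\Lambda_n$. Then $\Lambda$ is a compact $\Gamma$-space. Let $U_n$ be the clopen set of points of level greater than $n$ that map to $1\in\Lambda_{n+1}$.

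A \emph{word} is a sequence of letters from $\Lambda$ in which a letter of level $\infty$ has no successor, and the successor of a letter of level $n$ lies in $U_n$. Levels strictly increase along a word. Let $X$ consist of the infinite words and the words that end at level $\infty$. A \emph{prefix} is a finite, possibly empty, word $w$ with finite levels. Let $U(w)$ be the set of letters that may follow $w$. We give $X$ the topology generated by the sets $\{wy\tau\in X:y\in V\}$, with $V\subseteq U(w)$ clopen. It is the inverse limit of the spaces obtained from $\Lambda$ by repeatedly replacing each isolated point of level $n$ by a copy of $U_n$. So $X$ is compact, metrizable and totally disconnected.

For prefixes $w,w'$ and $\gamma\in\Gamma$, the formula
\[
\theta_{w',\gamma,w}(wy\tau)=w'(\gamma y)\tau,\qquad y\in U(w)\cap\gamma^{-1}U(w'),
\]
defines a homeomorphism between clopen sets. Let $\CG$ be the groupoid of germs of the pseudogroup generated by these maps. Near a finite word $wz$, every composition has the form $\theta_{w',\gamma,w}$. If it fixes $wz$, then $w'=w$ and $\gamma=1$. Near an infinite word, every composition replaces a prefix by another one ending at the same level. If it fixes the word, the two prefixes coincide. Hence $\CG$ is principal, and therefore Hausdorff. We also see that every compact subset of $\CG$ is covered by the germs of finitely many maps $\theta_{w',\gamma,w}$.

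Given a prefix $w'$, any $x\in X$ can be written as $wy\tau$ with the level of $y$ above all levels in $w'$. Some $\gamma y$ lies in $U(w')$, so the orbit of $x$ contains a word starting with $w'$. Thus $\CG$ is minimal.

Let $z$ be the identity of $\Lambda_\infty$, and identify $\CG_z$ with the orbit of the word $z$. Let $F_n$ be the set of words $wyz$ with $y\in\Lambda_n$, and let $E_n\subseteq F_n$ consist of those with $w$ empty. If all levels in $w,w'$ are below $n$, then $\theta_{w',\gamma,w}$ maps the points of $F_n$ in its domain into $F_n$. So for each compact $K$ we have $KF_n\subseteq F_n$ for all large $n$. Sorting the words $wyz$ by the level of the last letter of $w$ gives
\[
|F_n|=|\Lambda_n|\Bigl(1+\sum_{j<n}\frac{|F_j|}{|\Lambda_{j+1}|}\Bigr),
\]
and by induction $|F_n|\le2|\Lambda_n|=2|E_n|$. Finally, let $K_0$ be the set of germs of the maps $\theta_{\varnothing,\sigma,\varnothing}$, $\sigma\in\Sigma$. The sets $E_n$ are $(K_0,c)$-expanders for a fixed $c>0$, so $\CG$ has F{\o}lner expanders.
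\end{example}

\begin{example}\label{ex:product}
Let $\CG$ be as above and let $\CO$ be the transformation groupoid of the dyadic odometer. Then $\CG\times\CO$ is minimal, principal and ample, with fibers $\CG_u\times\Z$. The sets $F_n\times\{1,\dots,n\}$ show that it is fiberwise amenable. A partition of these sets into pieces of bounded size has total boundary at least $cn|E_n|$ for large $n$, so $\CG\times\CO$ is not tileable.

On the other hand, $\CG\times\CO$ has no F{\o}lner expanders. Let $K$ contain the unit translation in the $\Z$-coordinate, and let $F$ be $(K,\delta)$-F{\o}lner. Each slice $F\cap(\CG_u\times\{j\})$ has at most $\delta|F|$ points, since the lines through its points leave $F$ at distinct places. A $(K_1,c_1)$-expander $E\subseteq F$ lies in one fiber, and $K_1$ changes the $\Z$-coordinate by at most some constant $a$. Cutting $E$ at the median of this coordinate gives
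\[
c_1\bigl(|E|/2-\delta|F|\bigr)\le a\delta|F|.
\]
For small $\delta$ this rules out $|E|\ge c_1|F|$. Thus $\CG\times\CO$ satisfies the conditions of Theorem \ref{B}, but not those of Theorem \ref{C}.

The same argument shows that $\CG\times\Z$, with $\Z$ regarded as a group, satisfies the conditions of Theorem \ref{B}. Here the sets $F_x$ cannot always have the form $L_0x$. Otherwise, testing on $M\times\{1,\dots,n\}$ and letting $n\to\infty$ would show that the projections of the sets $L_0$ give Theorem \ref{B}(1) for $\CG$. So principality cannot be dropped from the last sentence of Theorem \ref{B}.
\end{example}

\end{document}
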